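\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\title{Exactly Scale-Invariant Resonance Tagging at Hadron Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the tagging of pairs of colour-singlet resonances that decay to
hadrons, from production threshold to arbitrarily large boosts. Existing
strategies have efficiencies that are found in simulation to be roughly
constant. We construct a family of infrared and collinear safe taggers, without
jet clustering or event categories, that accept the true pair with exactly a
prescribed probability. For narrow resonances and an ideal detector, this holds
at hadron level for every mass ratio, spin state, fragmentation model and level
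of pileup. For scalars, any tagger with a model-independent efficiency guarantee
is matched or improved, on every background, by a member of the family. An
explicit member comes arbitrarily close to the smallest possible leading-order
QCD mistag rate, uniformly in the mass ratio. The mistag rate beyond leading
order is not computed.
\end{abstract}

\paragraph{Exact scale invariance in resonance tagging.}

Many extensions of the Standard Model predict the process
$pp\to X\to 2Y\to{\rm hadrons}$, which has to be extracted from a very large QCD
background. Its appearance is governed by $r_M=M_X/2M_Y$, the boost of each $Y$
in the $X$ rest frame. One typically sees four jets for $r_M\simeq1$ and two jets
with substructure for $r_M\gg1$. Since $r_M$ is unknown, one would like a single
selection that works equally well for all its values.

Such a selection was proposed in Refs.~\cite{Gouzevitch,Rojo}. It combines
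mass-drop tagging~\cite{BDRS} with dijet pairing, and its cuts are matched so that
the parton-level efficiencies agree at the two ends of the range. The efficiency
reported in Ref.~\cite{Gouzevitch} is 30--40\% at parton level. At hadron level it
is 20--30\%, except near threshold, where the two decays overlap and
initial-state radiation confuses the pairing. Other ways of joining the two
regimes include variable-$R$ jets~\cite{VR}, XCone~\cite{XCone},
SIFT~\cite{SIFT}, PAIReD jets~\cite{PAIReD}, attention networks for mixed
topologies~\cite{SPANet} and jet-free event classifiers~\cite{jetfree}. To our
knowledge, uniformity in the boost is in all these cases approximate, and is
established with a particular simulation of the signal.

Here we make it exact, by comparing each candidate with copies of itself in which
the two decays have been rotated in their own rest frames. The statistical tools
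are known. They are randomization tests~\cite{Hoeffding}, prediction sets based
on group invariance~\cite{SymmPI}, and quantile regression as a way to obtain
coverage over a linear family of distributions~\cite{Gibbs,ShenYu}. Related ideas
in collider physics are decorrelated taggers~\cite{DDT}, conformal calibration on
control samples~\cite{Araz}, rest-frame substructure~\cite{restframe}, and the use
of rest-frame rotations in spin tomography~\cite{tomography}. Our contribution is
to show that an exact calibration is possible without knowing which hadron came
from which resonance, that it is infrared and collinear (IRC) safe, and that its
cost in leading-order rejection can be made arbitrarily small for all $r_M$ at
once.

We describe an event, beam remnants included, by its energy flow $\E$. This is the
non-negative measure on the sphere that gives the energy carried by massless
particles in each direction. A massive hadron is represented by the massless flow
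that is isotropic in its rest frame and has the same four-momentum, which is a
Lorentz-covariant prescription. A {\it candidate} is any decomposition into three
non-negative flows,
\begin{equation}
c=(A_1,A_2,C),\qquad A_1+A_2+C=\E .
\end{equation}
A particle may be shared among them. We write $P_i$, $m_i$ and $y_i$ for the
four-momentum, mass and rapidity of $A_i$. Its rest frame is always reached from
the laboratory by a pure boost. A signal event has a true candidate $c_*$, in
which $A_i$ contains the decay products of $Y_i$ and $C$ contains everything else.

The group $G=SO(3)\times SO(3)$, with normalized Haar measure $dg$, acts on
candidates. The element $g=(g_1,g_2)$ rotates $A_i$ by $g_i$ in its rest frame,
and leaves $P_1$, $P_2$ and $C$ unchanged. For resonances of spins $J_1$ and
$J_2$, let $V$ be the space of real functions on $G$ that are linear combinations
of products of Wigner functions $D^{\ell_1}(g_1)D^{\ell_2}(g_2)$, with integer
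$\ell_i\le 2J_i$. This space is finite-dimensional and invariant under
translations in $G$. For scalars it contains only the constants. We use the
following property of the signal.
\begin{quote}
(H) The true candidate is distributed as $gc_0$, where $c_0$ has an arbitrary
distribution and, given $c_0$, the rotation $g$ has a probability density
$p_{c_0}\in V$.
\end{quote}
This follows from the narrow-width factorization for colour singlets,
\begin{equation}
d\sigma\propto d\sigma_{\rm prod}(P_1,P_2,C)\;
{\rm Tr}\left[\rho(P_1,P_2,C)\;d\Gamma(A_1)\otimes d\Gamma(A_2)\right],
\label{eq:nwa}
\end{equation}
where $\rho$ is the joint spin density matrix. Each decay matrix transforms as
$d\Gamma\to D^{J}d\Gamma\,D^{J\dagger}$, and $J\otimes J$ contains only
$\ell\le2J$. By Schur's lemma the average over $g$ does not depend on $\rho$.
Hence the two rest-frame flows in $c_0$ can be taken to be unpolarized decays,
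independent of each other and of the production. No expansion in $\alpha_s$ is
involved, and $C$ may contain any initial-state radiation, underlying event and
pileup.

A tagger is specified by a target efficiency $0<\eps<1$ and two continuous
functions of the candidate. The first is a $G$-invariant preselection
$\psi(c)\in[0,1]$, which vanishes unless $m_-\le m_i\le m_+$ and
$|y_i|\le y_{\max}$, with $0<m_-<M_Y<m_+$. The mass interval can be narrow if
$M_Y$ is known, or wide in a scan. The second is an arbitrary real score $T(c)$.
Define
\begin{equation}
s(x)=\min\{1,\max\{0,x\}\},\qquad h(x)=\int_0^x\,[s(t)-\eps]\,dt ,
\end{equation}
and let the threshold $q_c\in V$ be a minimum of
\begin{equation}
L_c(q)=\int dg\;h\big(T(gc)-q(g)\big).
\label{eq:loss}
\end{equation}
The acceptance of a candidate and the weight of an event are
\begin{equation}
\phi(c)=s\big(T(c)-q_c({\bf 1})\big),\qquad
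W(\E)=\sup_{c\,:\,A_1+A_2+C=\E}\psi(c)\,\phi(c),
\label{eq:tagger}
\end{equation}
where ${\bf 1}$ is the identity of $G$. For a yes-or-no decision, one draws a
single uniform number $U\in(0,1)$ per event and accepts the candidates with
$\psi\phi>U$. The event is then tagged with probability $W$, which depends only on
the observed flow. For scalars the threshold is a number, which we take to be the
largest root of
\begin{equation}
\int dg\;s\big(T(gc)-q_c\big)=\eps .
\label{eq:scalar}
\end{equation}
In words, a candidate passes if its score lies in the top fraction $\eps$ of the
scores of its rotated copies, with the edge of the cut smoothed by $s$.

\begin{result}[exact efficiency]
For every signal that satisfies {\rm (H)},
\begin{equation}
\langle\psi(c_*)\,\phi(c_*)\rangle=\eps\,\langle\psi(c_*)\rangle ,
\qquad \langle W\rangle\ge\eps\,\langle\psi(c_*)\rangle .
\label{eq:exact}
\end{equation}
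\end{result}

\begin{proof}
The function $h$ is convex and differentiable, with $|h'|\le1$, and
\begin{equation}
h(x)\ge\eps_0|x|-\tfrac12,\qquad \eps_0=\min\{\eps,1-\eps\}.
\label{eq:coercive}
\end{equation}
So $L_c$ has a minimum on $V$, at which
\begin{equation}
\int dg\,\left[s\big(T(gc)-q_c(g)\big)-\eps\right]p(g)=0
\qquad\hbox{for all }p\in V .
\label{eq:stationary}
\end{equation}
If $q$ and $q'$ are both minima, convexity forces $h$ to be linear between
$T(gc)-q(g)$ and $T(gc)-q'(g)$ for every $g$. Then $s=h'+\eps$ takes the same
value at both points, so $\phi$ does not depend on the choice of minimum. By
translation invariance, $g\mapsto q_c(gg_0)$ minimizes $L_{g_0c}$. Therefore
$\phi(g_0c)=s(T(g_0c)-q_c(g_0))$ for all $g_0$. Taking $c=c_0$ and $p=p_{c_0}$ in
Eq.~(\ref{eq:stationary}) gives
$\int dg\,p_{c_0}(g)\,\phi(gc_0)=\eps$. We multiply by the invariant $\psi(c_0)$
and average over $c_0$ to obtain the equality. The inequality holds because $c_*$
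is one of the candidates in Eq.~(\ref{eq:tagger}).
\end{proof}

If $\psi$ is purely kinematic, the true pair is thus accepted with probability
exactly $\eps$ throughout the fiducial region $\psi=1$, for every $r_M\ge1$. The
fraction of tagged events lies between $\eps$ and 1, the excess coming from other
candidates. One can also multiply $\psi$ by $f(A_1)f(A_2)$, where $f\in[0,1]$ is a
rotation-invariant function of the rest-frame flow, such as a thrust cut or a
network output. The efficiency is then $\eps F^2$, where $F$ is the mean of $f$ for
an isolated decay at rest. It is still exactly independent of $r_M$, of the
polarization and of $C$.

We next turn to IRC safety. Following Ref.~\cite{EMD}, we define it as continuity
in the energy mover's distance (EMD). This is the least cost of turning one flow
into another, where moving energy $E$ through an angle $\theta$ costs
$E\theta/\pi$, and creating or removing it costs $E$. The distance between two
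candidates is the sum of the distances between their three parts. At a fixed
collider energy, flows and candidates form compact spaces.

\begin{result}[IRC safety]
The weight $W$ is continuous at every event. For scalars it is Lipschitz
continuous whenever $T$ and $\psi$ are.
\end{result}

\begin{proof}
Let $c_n\to c$ in the support of $\psi$. Then $T(gc_n)\to T(gc)$ uniformly in $g$.
The thresholds $q_{c_n}$ are bounded by Eq.~(\ref{eq:coercive}), and each of their
limit points minimizes $L_c$. Since $\phi$ does not depend on the choice of
minimum, $\phi(c_n)\to\phi(c)$. So $\psi\phi$ is continuous, and uniformly so by
compactness. For scalars, monotonicity of $s$ in Eq.~(\ref{eq:scalar}) gives
$|q_c-q_{c'}|\le\sup_g|T(gc)-T(gc')|$. The Lorentz transformations that define
$gc$ depend smoothly on $P_i$ and range over a compact set. Hence $\psi\phi$ is
Lipschitz if $T$ and $\psi$ are.

Now take a candidate $c$ of $\E$ and an optimal transport from $\E$ to $\E'$.
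Carry the labels $A_1$, $A_2$, $C$ along with the energy, and assign any created
energy to $C$. This gives a candidate of $\E'$ within a distance
${\rm EMD}(\E,\E')$ of $c$. The same holds with $\E$ and $\E'$ exchanged, so $W$
inherits the modulus of continuity of $\psi\phi$.
\end{proof}

Searching over all decompositions might seem to admit more background than is
needed. For a model-independent guarantee, it does not.

\begin{result}[completeness]
Consider scalar resonances. Let $D(\E)\in[0,1]$ be any tagger whose efficiency is
at least $\eps$ for every signal that satisfies {\rm (H)} with $\psi(c_*)>0$. Then
the score $T(c)=D(A_1+A_2+C)$ gives $W(\E)\le D(\E)$ for every event. The mistag
rate of $W$ is therefore at most that of $D$, for any background.
\end{result}

\begin{proof}
Fix a candidate $c$ of $\E$ with $\psi(c)>0$. The signal $gc$, with $g$ uniform,
satisfies (H). Thus $\int dg\,s(T(gc))\ge\eps$, and the largest root of
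Eq.~(\ref{eq:scalar}) obeys $q_c\ge0$. It follows that
$\phi(c)\le s(T(c))=D(\E)$. The tagger $D$ need not be continuous:
Eq.~(\ref{eq:scalar}) defines an invariant threshold, and implies
Eq.~(\ref{eq:exact}), for any bounded measurable score.
\end{proof}

\paragraph{Rejection of the QCD background.}

The efficiency does not depend on the score, so the score can be chosen with only
the background in mind. As in Refs.~\cite{Gouzevitch,Rojo}, we take $Y$ to be a
scalar. The score has two tasks. It must prevent a candidate of the right mass
from being assembled out of fractions of jets, and it must avoid the decay angles
that QCD favours.

For the first task, let $\mu_i$ be the flow $A_i$ in its rest frame, divided by
$m_i$. This is a probability measure on the sphere with zero mean. Let $\nu_i$ be
the rest of the event in the same frame, also divided by $m_i$. We include in
$\nu_i$ two fictitious particles along the beams, of laboratory energy
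$m_+e^{y_{\max}}$. Each has energy at least $m_i$ in that frame. The overlap of
the candidate with its surroundings is
\begin{equation}
O(c)=\sum_{i=1,2}\int d\mu_i(n)\,
\min\left\{1,\int d\nu_i(n')\,
\max\left(0,1-\frac{\theta_{nn'}}{\theta_0}\right)\right\},
\end{equation}
where $\theta_{nn'}$ is the angle between $n$ and $n'$, and $\theta_0$ is a small
rest-frame angle.

For the second task, we label the production kinematics by
\begin{equation}
\xi=(m_1,m_2,y_1,y_2,\vec v\,),\qquad
\vec v=\frac{\vec k}{\sqrt{k^2+M_Y^2}},\qquad
\vec k=\frac{\vec P_{1T}-\vec P_{2T}}2 .
\end{equation}
The limit $r_M\to\infty$ is the boundary $|\vec v\,|=1$. Let $\Xi$ be a compact
neighbourhood, within $|\vec v\,|\le1$, of the values of $\xi$ allowed by $\psi$.
Let $b_0(\xi,n_1,n_2)\in[0,1]$ be a continuous function on
$\Xi\times S^2\times S^2$, even in each direction $n_i$, to be chosen below. Our
score is
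\begin{equation}
T(c)=\frac1\kappa\left[b(c)-\frac{O(c)}{\kappa}\right],\qquad
b(c)=\int d\mu_1(n_1)\,d\mu_2(n_2)\,b_0(\xi,n_1,n_2),
\label{eq:score}
\end{equation}
with $0<\kappa<1$. It is Lipschitz at fixed collider energy if $b_0$ is. We first
show that on partonic events it selects whole partons.

\begin{lemma}
Let the event consist of $N$ rays, counting the two beam directions. Put
$\gamma=\sqrt{2\kappa}$ and $\eta_0=2N^2(1-\cos\theta_0)$, and assume
$N\gamma<1/2$ and $\eta_0\le1-\eps$. Let $c$ be a candidate in the support of
$\psi$ with $T(c)\ge q_c$.

{\rm (a)} If $b(gc)\ge t$ on a set of rotations of measure at least
$\eps+\eta_0$, then $b(c)-O(c)/\kappa\ge t-\kappa$.

{\rm (b)} There are two disjoint sets of rays, each with at least two rays and no
beam, whose total momenta $P_i'$ are close to $P_i$. In the rest frame of $P_i$,
the energy and the three-momentum of $P_i'-P_i$ are each at most $N\gamma m_i$ in
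magnitude.
\end{lemma}

\begin{proof}
In $gc$, the flow $\mu_1$ has at most $N$ rays and $\nu_1$ has at most $2N$. At
fixed $g_2$, each ray of $\mu_1$ is uniformly distributed. It falls within
$\theta_0$ of a given ray of $\nu_1$ with probability $(1-\cos\theta_0)/2$. The
same holds for $\mu_2$, so $O(gc)=0$ outside a set of measure $\eta_0$. Under the
hypothesis of (a) we then have $T(gc)\ge t/\kappa$ on a set of measure at least
$\eps$. Equation~(\ref{eq:scalar}) gives $q_c\ge t/\kappa-1$, which proves (a).

Taking $t=0$ in (a) gives $O(c)\le\kappa(1+\kappa)\le\gamma^2$. A ray of weight
$a$ in $\mu_i$ and weight $a'$ in $\nu_i$ therefore obeys
$a\min\{1,a'\}\le\gamma^2$. We say that $A_i$ owns the ray if $a>\gamma$, in which
case $a'<\gamma<a$. More than half of an owned ray lies in $A_i$, so no ray has
two owners. A beam has $a'\ge1$ and is not owned. The rays that $A_i$ does not own
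have total weight at most $N\gamma<1/2$ in $\mu_i$. No ray has weight above $1/2$,
because $\mu_i$ has zero mean. Hence $A_i$ owns at least two rays. Let $P_i'$ be
the sum of their full momenta. Each ray of the event contributes to $P_i'-P_i$
plus or minus a null vector of energy at most $\gamma m_i$, which proves (b).
\end{proof}

Events with two or three partons thus have $W=0$. The candidates in the support of
$\psi$ with $T\ge q_c$ form a compact set, so $W$ also vanishes, at any
multiplicity, in an EMD neighbourhood of such events. The background therefore
starts at order $\alpha_s^4$. At each higher order covered by the Lemma, two
separate groups of partons must still have masses in the window, up to a relative
error $2N\gamma$.

For a pairing of a four-parton event, let $\xi$ be the kinematics of the two pairs
and $\pm n_i$ the parton directions in the two rest frames. At fixed $\xi$, phase
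space is uniform in $n_1$ and $n_2$, and so is the Born signal. We normalize
$dn_1dn_2$ to one. The background has a density
$w(\xi,n_1,n_2)\propto m_1^2m_2^2\sum|{\cal M}_{2\to4}|^2$. The sum runs over
initial states, weighted by their relative luminosities, and over final flavours,
either all of them or only four massless $b$ quarks. Let $B(\xi)$ be the rate of
tagged pairings, that is, the integral of $w$ times the largest value of
$\psi\phi$ among the candidates that own the two pairs. The benchmark is
\begin{equation}
B_{\rm opt}(\xi)=\min\left\{\int dn_1dn_2\,u\,w\;:\;
0\le u\le1,\ \int dn_1dn_2\,u\ge\eps\right\}.
\end{equation}
No selection with Born efficiency $\eps$ at $\xi$ can go below this value, whether
it uses cuts or machine learning. By the Neyman--Pearson lemma, the minimum is
attained on a region $\{w\le t\}$ of measure $\eps$.

We need two properties of the tree amplitudes. First, $w$ is continuous outside a
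closed set $\Sigma$ whose slice at each $\xi$ has measure zero. At finite $r_M$,
$\Sigma$ consists of the configurations in which a parton is collinear to a beam
or to a parton of the other pair. As $r_M\to\infty$, collinear
factorization~\cite{CG} states that $m_1^2m_2^2|{\cal M}_{2\to4}|^2$ tends to the
squared $2\to2$ amplitude contracted with two spin-dependent splitting kernels.
These depend on $z_i=(1+n_i\cdot\hat P_i)/2$ and on the azimuth of $n_i$ about the
flight direction $\hat P_i$. The convergence is uniform away from $z_i=0,1$. So
for any fixed mixture of initial states, $w$ extends continuously to
$|\vec v\,|=1$, where $\Sigma$ is the set on which some $n_i=\pm\hat P_i$, and
$\Xi$ may cover all of $1\le r_M\le\infty$. With the parton densities of a given
collider, $\Xi$ may be any compact range inside the kinematic limit.

Second, at each $\xi$ the function $w$ is rational in $n_1,n_2$ and is not
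constant. It has poles at finite $r_M$, and the splitting functions are not flat
in $z$. Its level sets therefore have measure zero.

We now choose
\begin{equation}
b_0=\frac{\chi}{1+w},
\end{equation}
where $\chi\in[0,1]$ is a Lipschitz cutoff, even in each $n_i$. It vanishes near
$\Sigma$ and equals one outside a small neighbourhood of $\Sigma$.

\begin{result}[optimal leading-order rejection]
For every $\eta>0$ there is a single choice of $\chi$, $\theta_0$ and $\kappa$ for
which
\begin{equation}
B(\xi)\le(1+\eta)\,B_{\rm opt}(\xi)\qquad\hbox{for all }\xi\in\Xi ,
\end{equation}
and for which no pairing is tagged if its $\xi$ is farther than $\eta$ from the
values allowed by $\psi$.
\end{result}

\begin{proof}
We take $\theta_0$ and $\kappa$ small enough for the Lemma to apply with $N=6$. In
an accepted candidate $c$, each $A_i$ then owns exactly two partons. Let
$(\xi,n_1,n_2)$ describe this pairing of the partons, and let $\xi_c$ be the
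kinematics of the candidate. We first compare the two, with constants that do not
depend on $r_M$.

By part (b), $m_i'=m_i(1+{\cal O}(\gamma))$, and
$P_i'\cdot l=P_i\cdot l\,(1+{\cal O}(\gamma))$ for every null vector $l$. Taking
$l$ along the beams shows that the rapidities differ by ${\cal O}(\gamma)$ and the
transverse masses $m_{Ti}$ by a factor $1+{\cal O}(\gamma)$. Boosting from the
rest frame gives $|\vec P_{iT}'-\vec P_{iT}|={\cal O}(\gamma)\,m_{Ti}$. Since
$\vec P_{1T}'=-\vec P_{2T}'$, the two values of $\vec k$ differ by
${\cal O}(\gamma)\sqrt{k^2+M_Y^2}$. Hence $\xi_c-\xi={\cal O}(\gamma)$, which
already proves the last statement.

In the rest frame of $P_i$, the two owned rays carry all but ${\cal O}(\gamma)$ of
the zero-mean measure $\mu_i$. They are therefore back to back up to
${\cal O}(\gamma)$. The rest frame of $P_i'$ differs from this one by a boost of
rapidity ${\cal O}(\gamma)$ and a Wigner rotation. A boost deflects any ray by at
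most its rapidity. The Wigner angle is the area of the hyperbolic triangle formed
by the four-velocities of the laboratory, of $P_i$ and of $P_i'$. In polar
coordinates $(\lambda,\varphi)$ about the laboratory vertex, this area is
$\int(\cosh\lambda-1)\,d\varphi\le\int\sinh\lambda\,d\varphi$, taken along the
opposite side. It is thus at most the length of that side, which is
${\cal O}(\gamma)$ however large $r_M$ is. So all but ${\cal O}(\gamma)$ of
$\mu_i$ lies within ${\cal O}(\gamma)$ of $\pm n_i$. As $b_0$ is even and
uniformly continuous,
\begin{equation}
|b(gc)-b_0(\xi,g_1n_1,g_2n_2)|\le\omega(\kappa)\qquad\hbox{for all }g ,
\label{eq:compare}
\end{equation}
where $\omega(\kappa)\to0$ as $\kappa\to0$ at fixed $\chi$, independently of the
event.

Let $H_\xi(t)$ be the measure of $\{w\le t\}$. By the two properties of $w$ and
dominated convergence, it is jointly continuous in $\xi$ and $t$, and it rises
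from $0$ at $t=0$ to $1$ as $t\to\infty$. By compactness of $\Xi$ (Dini's
theorem), there are $0<t_-<t_+<\infty$ such that, for all $\xi$,
\[
H_\xi(t_-)\le\eps/2,\qquad H_\xi(t_+)\ge(1+\eps)/2 .
\]
In particular $B_{\rm opt}\ge\eps\,t_-/2$.

Fix $0<\delta<(1-\eps)/4$ and choose $\theta_0$ so that $\eta_0\le\delta$. Choose
$\chi$ so that $\{\chi<1\}$ has measure at most $\delta$ at each $\xi$. This is
possible because the measure of the slice of a closed neighbourhood of $\Sigma$ is
upper semicontinuous in $\xi$ and decreases to zero as the neighbourhood shrinks,
so Dini's theorem applies again. Pick $t_\xi\le t_+$ with
$H_\xi(t_\xi)=\eps+2\delta$. Then $b_0\ge1/(1+t_\xi)$ on a set of measure at least
$\eps+\eta_0$. By Eq.~(\ref{eq:compare}), part (a) of the Lemma applies with
$t=1/(1+t_\xi)-\omega(\kappa)$. Using Eq.~(\ref{eq:compare}) once more at
$g={\bf 1}$, every tagged pairing obeys
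\begin{equation}
\frac1{1+w}\ \ge\ b_0(\xi,n_1,n_2)\ \ge\ \frac1{1+t_\xi}-2\omega(\kappa)-\kappa .
\end{equation}
The function $H$ is uniformly continuous on $\Xi\times[0,t_++1]$. So for small
enough $\kappa$, and all $\xi$, the tagged pairings lie in a region $\{w\le t'\}$
with $t_\xi\le t'\le t_++1$ and measure at most $\eps+3\delta$. This region
contains the optimal one, and therefore
\[
B\le B_{\rm opt}+3\delta\,(t_++1)\le
B_{\rm opt}\left[1+\frac{6\delta\,(t_++1)}{\eps\,t_-}\right].
\]
Since $t_\pm$ do not depend on $\delta$, a small enough $\delta$ gives the claim.
\end{proof}

For resonances with spin we do not claim optimality, but part (b) of the Lemma
survives. Outside a set of measure $\eta_0$ one has $0\le T(gc)\le1/\kappa$.
Equation~(\ref{eq:coercive}) and $|h'|\le1$ then give
\[
0\ge L_c(q_c)-L_c(0)\ge\eps_0\|q_c\|_1-2\eta_0\|q_c\|_\infty-3/\kappa .
\]
All norms on $V$ are equivalent, so $\|q_c\|_\infty\le K/\kappa$ for small
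$\eta_0$, with $K$ depending only on $\eps$ and the spins. Accepted candidates
then have $O\le(K+1)\kappa$, and (b) follows with $\gamma^2=(K+1)\kappa$.

\paragraph{Searches in the $2H\to4b$ channel.}

The Higgs boson is the natural application, since its width of about 4~MeV lies
far below the hadronization scale, as Eq.~(\ref{eq:nwa}) requires. In
Ref.~\cite{Gouzevitch} the parton-level efficiency tends to
$0.70\times0.57\simeq0.40$ at large $r_M$. The two factors come from the decay
angles and from the production angle of a scalar $X$. With $\eps=0.70$ and a
preselection that keeps the same fraction of production angles, Result~1 gives
$0.40$ for the true pair at hadron level, arbitrarily close to threshold as well as
at large boost. More generally, an upper limit $N_{95}$ on the number of tagged
signal events implies
\begin{equation}
\sigma_{\rm fid}(pp\to 2H\to4b)\le\frac{N_{95}}{{\cal L}\,\eps\,F^2\,\eps_b},
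\end{equation}
where ${\cal L}$ is the integrated luminosity and $\eps_b$ is a lower bound on the
$b$-tagging efficiency of the selected signal. The factor $\eps F^2$ is the same
for a radion, a graviton or non-resonant production, at every mass.

The maximization in Eq.~(\ref{eq:tagger}) is not convex, and we have no fast
algorithm for it. If a lower bound on the efficiency is enough, as it is for
exclusion limits, a simpler tagger needs only a five-parameter scan per Higgs
boson. It combines templates~\cite{template} with a random-cone estimate of the
contamination~\cite{ALICE}. For a four-velocity $u$ and a direction $e$, let
$E^\pm(u,e)$ be the energy of the whole event, in the frame $u$, within an angle
$\theta_c$ of $\pm e$. Let $Q(u)$ be the smallest number that $\max(E^+,E^-)$
exceeds for at most a fraction $\alpha$ of the directions. Given a mass tolerance
$f_m$, we accept the template $(u,e)$ if
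\begin{equation}
(1-f_m)\frac{M_H}2\ \le\ E^\pm(u,e)\ \le\ (1+f_m)\frac{M_H}2+Q(u).
\label{eq:template}
\end{equation}
The event is tagged if two accepted templates have $(e_1,e_2)$ in a chosen region
${\cal R}(u_1,u_2)$ of measure at least $\eps$, for instance one where $w$ is
small. Let $F_c$ be the probability that an isolated Higgs decay at rest has an
axis for which both cone energies lie within $(1\pm f_m)M_H/2$. This is a two-jet
rate of Sterman--Weinberg type~\cite{SW}.

\begin{result}[template scan]
For every boost and every accompanying flow $C$, the template scan has efficiency
at least $(\eps-2\alpha)F_c^2$.
\end{result}

\begin{proof}
With probability $F_c^2$, both decays in $c_0$ have such an axis. Fix such a $c_0$
and let $u_i=P_i/M_H$. In $gc_0$ the two axes $e_1$ and $e_2$ are independent and
uniform, so they fall in ${\cal R}$ with probability at least $\eps$. The lower
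bound in Eq.~(\ref{eq:template}) holds for them, because other particles only add
energy. Now fix $g_2$, and let $Q'$ be the analogue of $Q(u_1)$ for the event with
$A_1$ removed. It does not depend on $g_1$, and $Q'\le Q(u_1)$. The energy that
the rest of the event puts in the two cones around $\pm e_1$ exceeds $Q'$, in one
or both, with probability at most $\alpha$. Otherwise the upper bound in
Eq.~(\ref{eq:template}) holds. The same applies to the second boson, and the claim
follows by adding the two failure probabilities.
\end{proof}

This proof is unchanged if neutrinos are dropped, or if particle momenta are
rescaled by independent, identically distributed factors, provided that $F_c$ is
computed in the same way. Other detector effects are not covered.

Our results fix the signal efficiency to all orders, but the background of the
explicit score only at leading order. Small $\theta_0$ and $\kappa$ should be
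expected to produce large higher-order corrections to the mistag rate, so a
practical analysis would use moderate values together with a two-prong shape
requirement $f$. This tuning does not affect the independence of $r_M$. We have
run no simulations, and we do not claim that the hadron-level rejection exceeds
that of networks trained on a specific signal model.

Results~1--3 and their proofs hold for any number $n$ of narrow colour singlets,
with equal or unequal masses, on taking $G=SO(3)^n$. They therefore cover triple
Higgs production. They also cover Higgs pairs from vector-boson fusion, one of the
extensions suggested in Ref.~\cite{Rojo}, since the forward jets simply belong to
$C$. The other suggested extension, to top quark pairs, remains open, because
Eq.~(\ref{eq:nwa}) does not hold at hadron level for coloured resonances.

\end{document}
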